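# The Dirac Hamiltonian with MIT boundary condition is essentially self-adjoint exactly when the boundary is timelike almost everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster and Röken proved essential self-adjointness of the Dirac Hamiltonian when the Killing field is timelike on the boundary. Later work covers timelike boundaries. We allow a smooth boundary of arbitrary, varying causal type. We prove that the Hamiltonian is essentially self-adjoint if and only if the non-timelike part of the boundary has measure zero. No regularity of that set is assumed. For nowhere spacelike boundaries we compute the deficiency indices and, when the lightlike set is spatially compact, all self-adjoint extensions. Without a Killing field, the same measure condition characterizes unitary evolution.

## 1. Introduction

### 1.1 Setting

Let $N$ be a connected smooth manifold with boundary, with $\dim N\ge2$. Let $M=\mathbb R\times N$ carry a spin structure and a Lorentzian metric $g$ of signature $(+,-,\dots,-)$, smooth up to the boundary, whose slices $N_t=\{t\}\times N$ are spacelike. The boundary $\partial N$ need not be compact.

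Let $\mathcal D=i\gamma^j\nabla_j+\mathcal B$, where $\mathcal B$ is smooth and symmetric for the spin product $\prec\cdot|\cdot\succ$, and let $m\in\mathbb R$. On a slice with future unit normal $\nu$ we use the scalar product $\int_{N_t}\prec\psi|\gamma(\nu)\phi\succ d\mu_{N_t}$.

Our only assumption at infinity is that light does not escape in finite time:

> **(NE)** For every compact $Q\subset M$ and every $\tau>0$, the set $(J^+(Q)\cup J^-(Q))\cap\{|t|\le\tau\}$ is relatively compact.

This is the consequence of asymptotic flatness that is used in [FR]. It holds if $N$ is compact, or has finitely many Euclidean ends on which the coordinate speed of light is $O(|x|)$.

Where $\partial M$ is timelike it has an inner unit normal $n$. There we impose the MIT condition
$$(\gamma(n)-i)\psi=0. \tag{1.1}$$

We call the problem *invariant* if $K=\partial_t$ is a Killing field preserving $\mathcal B$. Its causal character is arbitrary. The equation $(\mathcal D-m)\psi=0$ then reads $i\partial_t\psi=H\psi$, with $H$ independent of $t$.

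### 1.2 Previous results

Finster and Röken [FR, Theorem 1.2] proved essential self-adjointness of $H$ when $M$ is asymptotically flat, $\partial N$ is compact and $K$ is timelike on $\partial M$. The last assumption makes $H$ elliptic near the boundary.

Große and Murro [GrM] proved well-posedness of the MIT problem on globally hyperbolic manifolds with timelike boundary. Ginoux and Murro [GiM] treated Friedrichs systems, and Bär and Gehring [BG] treated nonlocal conditions, again for timelike boundaries. Combined with Chernoff's argument [C], the results of [GrM, GiM] give essential self-adjointness for everywhere timelike boundaries. I regard that case as known. Recent work on general local conditions [GUV] and non-smooth Euclidean domains [BKMP] concerns elliptic operators and is complementary to this paper.

The underlying "weak equals strong" theorems require the boundary matrix to be invertible (Lax and Phillips [LP]) or of constant rank (Rauch [R1]). For the Dirac equation, the rank drops by half at each lightlike boundary point. The variable-rank results I know, such as [R2, S, NT], assume that the rank changes along a smooth hypersurface of the boundary, with further structural conditions.

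### 1.3 New results

In the invariant case, let $Z\subset\partial N$ be the closed set over which $\partial M$ is not timelike. Write $Z=Z_{\rm out}\sqcup Z_{\rm in}$, according to whether future timelike vectors point out of or into $M$. We give $H$ the domain
$$\mathscr D_\infty=\{\psi\in C_c^\infty(N\setminus Z):\ H^j\psi\text{ satisfies (1.1) for all }j\ge0\}.$$
For $Z=\emptyset$ this is the domain in [FR]. Condition (NE) is assumed in all three theorems.

**Theorem 1.** *$H$ is essentially self-adjoint on $\mathscr D_\infty$ if and only if $Z$ has measure zero in $\partial N$.*

Put $n_{\rm out}=\dim\ker(H^*+i)$ and $n_{\rm in}=\dim\ker(H^*-i)$.

**Theorem 2.**

*(a) If $Z_{\rm out}$ has positive measure, then $n_{\rm out}=\infty$. The same holds with "in" in place of "out".*

*(b) If $\partial M$ is nowhere spacelike and $Z_{\rm out}$ has measure zero, then $n_{\rm out}=0$. The same holds with "in" in place of "out".*

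*(c) Suppose that $\partial M$ is nowhere spacelike and $Z$ is compact. There is a surjective trace map $\Gamma:D(H^*)\to L^2(Z;S_-)$ with kernel $D(\overline H)$, where $S_-$ is a spinor subbundle of half rank, such that*
$$2\operatorname{Re}(\psi,iH^*\psi)=\int_{Z_{\rm out}}|\Gamma\psi|^2-\int_{Z_{\rm in}}|\Gamma\psi|^2. \tag{1.2}$$
*The self-adjoint extensions of $H$ are exactly the restrictions of $H^*$ defined by $\Gamma\psi|_{Z_{\rm in}}=\mathcal U(\Gamma\psi|_{Z_{\rm out}})$, with $\mathcal U:L^2(Z_{\rm out};S_-)\to L^2(Z_{\rm in};S_-)$ unitary.*

When spacelike boundary points are present, we determine only those deficiency indices covered by (a). Theorem 1 has no such restriction.

Now drop invariance, and let $Z_M\subset\partial M$ be the non-timelike set. A *weak solution* is a spinor field $\Psi$, square integrable on each slab $|t|\le\tau$, such that $\int_M\prec\Psi|(\mathcal D-m)\varphi\succ d\mu_M=0$ for all $\varphi\in C_c^\infty(M\setminus Z_M)$ satisfying (1.1).

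**Theorem 3.** *The norm $\|\Psi(t)\|$ is almost everywhere constant for every weak solution if and only if $Z_M$ has measure zero in $\partial M$. In that case weak solutions are continuous in $t$ with values in $L^2$, every $\psi_0\in L^2(N_s)$ is the value at time $s$ of exactly one weak solution, and the propagators are unitary.*

The main difficulty is that boundary values are a priori only distributions, and a distribution can be supported on a set of measure zero. We show that the defect in the boundary condition is an $L^2$ function whose squared norm is the flux (Proposition 5). The proof follows the commutator method of Friedrichs [F], but replaces tangential mollifiers by the resolvent of $-\partial_r r\partial_r-\Delta_y$, where $r$ is the normal variable.

## 2. Reduction to a theorem on symmetric systems

### 2.1 The general theorem

Let $Y$ be a connected manifold with boundary, $\dim Y\geq2$, with a smooth positive density $\mu$ and a Hermitian bundle $S$. Scalar products are antilinear in the first slot. Let $P$ be a formally self-adjoint first-order operator with smooth coefficients. Put $L=iP$, and define the Hermitian symbol $\sigma$ by $\sigma(d\chi)=[L,\chi]$. We assume:

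> **(B)** For some boundary defining function $r\geq 0$ we have $\sigma(dr)=\alpha+w$ on $\partial Y$, where $w$ is a smooth real function and $\alpha$ is a smooth Hermitian involution. A smooth unitary map $U:S_+\to S_-$ between the $\pm1$ eigenbundles of $\alpha$ is given.

Boundary integrals refer to the density $\mu/|dr|$. Set
$$Z_{\rm out}=\{w\le-1\},\qquad Z_{\rm in}=\{w\ge1\},\qquad Z=Z_{\rm out}\cup Z_{\rm in}.$$
Where $|w|\le1$, define for smooth $\psi$
$$\Gamma\psi=\sqrt{1-w}\;\psi_--\sqrt{1+w}\;U\psi_+ . \tag{2.1}$$
Let $\mathscr D_0$ consist of the $\psi\in C_c^\infty(Y\setminus Z)$ with $\Gamma\psi=0$. Let $\mathscr D_\infty$ consist of the $\psi$ with $P^j\psi\in\mathscr D_0$ for all $j\ge0$.

The *flux form* is
$$F(\psi,\phi)=(\psi,L\phi)+(L\psi,\phi),\qquad F(\psi)=F(\psi,\psi).$$
For smooth compactly supported sections it equals $-\int_{\partial Y}\langle\psi,\sigma(dr)\phi\rangle$. Hence $P$ is symmetric on $\mathscr D_0$.

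Let $\lambda(\xi)$ be the largest eigenvalue of $\sigma(\xi)$, and put
$$\mathcal V_x=\{v\in T_xY:\xi(v)\le\lambda(\xi)\text{ for all }\xi\in T_x^*Y\}.$$
A Lipschitz curve $c$ is *admissible* if $\dot c\in\mathcal V_c$ almost everywhere. We assume:

> **(NE′)** For every compact $Q\subset Y$ and $\tau>0$, the admissible curves of duration at most $\tau$ that meet $Q$ lie in a common compact set.

**Theorem 4.** *Under (B) and (NE′), the restrictions of $P$ to $\mathscr D_0$ and $\mathscr D_\infty$ have the same closure. Statements (a)–(c) of Theorem 2 hold for $P$, with "nowhere spacelike" read as $|w|\le1$ and with $\Gamma$ extending (2.1). In particular, $P$ is essentially self-adjoint if and only if $Z$ has measure zero.*

The last sentence follows from (a) and (b), since the open set $\{|w|>1\}$ is empty when $Z$ has measure zero.

### 2.2 Theorem 4 implies Theorems 1 and 2

Write $g=\ell^2\big(dt^2-h(dx-Vdt,dx-Vdt)\big)$, with $\ell>0$ and $h$ Riemannian. Put $\beta=\gamma(\nu)=\ell\gamma(dt)$, and use the positive fibre product $\prec\cdot|\beta\,\cdot\succ$. Since $\mathcal D$ is formally symmetric for the spin product, the operator
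$$\mathcal P=-\gamma(dt)^{-1}(\mathcal D-m)$$
is formally self-adjoint on $M$ for the density $dt\,d\mu_{N_t}$. In the invariant case $\mathcal P=-i\partial_t+H$, so $H$ is formally self-adjoint on $N$.

For a covector $\xi$, let $\xi^\perp=\xi-\xi(\partial_t+V)\,dt$. This is orthogonal to $dt$. The symbol of $\mathcal P$ is
$$\sigma(\xi)=\ell\beta\gamma(\xi)=\xi(\partial_t+V)+\alpha(\xi),\qquad \alpha(\xi)=\ell\beta\gamma(\xi^\perp).$$
The matrix $\alpha(\xi)$ is Hermitian and anticommutes with $\beta$. Its square is $|\xi|_h^2$, the squared norm of the spatial part of $\xi$. The symbol of $H$ is the restriction of $\sigma$ to spatial covectors.

Thus $\lambda(\xi)=\xi(\partial_t+V)+|\xi|_h$. The admissible curves of $\mathcal P$ are the future causal curves parametrized by $t$, and those of $H$ are their projections to $N$. So (NE) gives (NE′) for both operators.

Choose $r$ with $|dr|_h=1$ on the boundary, and set $\alpha=\alpha(dr)$ and $w=dr(V)$. Then $g^{-1}(dr,dr)=\ell^{-2}(w^2-1)$. Hence the boundary is timelike exactly where $|w|<1$, and the two definitions of $Z_{\rm out}$ and $Z_{\rm in}$ agree. Where $|w|<1$,
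$$\gamma(n)=-(1-w^2)^{-1/2}\beta(\alpha+w).$$
So (1.1) reads $(\alpha+w)\psi=-i\sqrt{1-w^2}\,\beta\psi$. Each of its two components is equivalent to $\Gamma\psi=0$ with $U=i\beta|_{S_+}$. This $U$ is smooth and unitary on the whole boundary.

Theorem 4 therefore applies both to $H$ on $N$ and to $\mathcal P$ on $M$. For $H$ it gives Theorems 1 and 2.

## 3. A trace theorem on the half-space

Let $\mathbb H=[0,\infty)_r\times\mathbb R^k_y$. A prime denotes $\partial_r$, and $\nabla=\nabla_y$. Functions $\psi=(\psi_1,\psi_2)$ take values in $\mathbb C^l\oplus\mathbb C^l$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2(\mathbb H)$. We write $(\cdot,\cdot)_\partial$ and $\|\cdot\|_\partial$ for $L^2(\mathbb R^k)$, and use the same bracket for the $H^{-1}$–$H^1$ pairing. Let $\mathcal S$ be the Schwartz space of the closed half-space.

Let $a\in C^\infty(\mathbb R^k)$ be nonnegative and equal to $1$ outside a compact set. In this section, $Z=\{a=0\}$ and $\kappa=\sqrt a$. Taylor's formula and $a\ge0$ give Glaeser's inequality [G]:
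$$|\nabla a|\le C\kappa. \tag{3.1}$$
Hence $\kappa$ is Lipschitz, multiplication by $\kappa$ is bounded on $H^{\pm1}(\mathbb R^k)$, and $\nabla\kappa=0$ almost everywhere on $Z$.

Consider
$$L=A\partial_r+T,\qquad A=\begin{pmatrix}a(y)&0\\0&-1\end{pmatrix},\qquad T=B_0\,r\partial_r+\sum_{j=1}^kB_j\partial_{y_j}+B,$$
where $B_0,B_j,B$ are matrices in $C_c^\infty(\mathbb H)$ and $T$ is formally skew-adjoint. Integrating $T$ by parts produces no boundary term.

Let $W=\{\psi\in L^2:L\psi\in L^2\}$, with the graph norm, and define $F$ as before. The space $\mathcal S$ is dense in $W$. Indeed, one cuts off, convolves with a mollifier supported in $\{r<0\}$, and applies Friedrichs' commutator lemma [F, R1].

**Proposition 5.**

*(i) The maps $\omega_1\psi=\kappa\psi_1(0)$ and $\omega_2\psi=\psi_2(0)$ extend from $\mathcal S$ to bounded maps $W\to H^{-1}(\mathbb R^k)$. For $\psi\in W$ and $\varphi\in\mathcal S$,*
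$$F(\psi,\varphi)=(\omega_2\psi,\varphi_2(0))_\partial-(\omega_1\psi,\kappa\varphi_1(0))_\partial. \tag{3.2}$$

*(ii) Put $\Gamma=\omega_2-\omega_1$. If $\psi\in W$ and $\operatorname{supp}\Gamma\psi\subset Z$, then $\Gamma\psi\in L^2$ and $F(\psi)=\|\Gamma\psi\|_\partial^2$.*

*(iii) Every $f\in L^2(Z;\mathbb C^l)$, extended by zero, equals $\Gamma\psi$ for some $\psi\in W$.*

### 3.1 The regularization

For $0<\varepsilon\le1$ set
$$\Pi=-\partial_r r\partial_r,\qquad X=-\Delta_y,\qquad \Lambda=\Pi+X,$$
$$J=(1+\varepsilon^2\Lambda)^{-1},\qquad G=\varepsilon^2\Pi J,\qquad E=1+\varepsilon^2X.$$
All constants below are independent of $\varepsilon$.

To define $J$, substitute $r=|z|^2/4$ with $z\in\mathbb R^2$. This identifies $L^2(\mathbb H)$, up to a constant factor in the norm, with the functions in $L^2(\mathbb R^{2+k})$ that are radial in $z$. It identifies $\mathcal S$ with the Schwartz functions radial in $z$. Moreover, $\Pi=-\Delta_z$ and $r\partial_r=\frac12z\cdot\nabla_z$.

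So $J$ and $G$ are self-adjoint Fourier multipliers of norm at most one, and $J\to1$ strongly as $\varepsilon\to0$. For $\psi\in\mathcal S$, the family $J\psi$ is bounded in $\mathcal S$. If $\|\cdot\|_{(2)}$ denotes the $H^2(\mathbb R^{2+k})$ norm, then $\varepsilon^2\|J\psi\|_{(2)}\le C\|\psi\|$.

The operator $T$ becomes a first-order operator on $\mathbb R^{2+k}$ with $C_c^\infty$ coefficients. Hence $[T,\Lambda]$ and $[\Pi,T]$ have order at most two. From
$$[J,T]=\varepsilon^2J[T,\Lambda]J,\qquad [G,T]=\varepsilon^2[\Pi,T]J+\varepsilon^2G[T,\Lambda]J$$
and the skew-symmetry of $T$, we get for $\psi\in\mathcal S$
$$|\operatorname{Re}(J\psi,T\psi)|+|\operatorname{Re}(G\psi,T\psi)|\le C\|\psi\|\,\varepsilon^2\|J\psi\|_{(2)}. \tag{3.3}$$

We also need one integration by parts. Since $\Pi u=-u'-ru''$, for $u\in\mathcal S$ and any bounded Hermitian matrix $b=b(y)$ we have
$$2\operatorname{Re}(\Pi u,bu')=-(u',bu'). \tag{3.4}$$
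In particular, $\|u'\|\le2\|\Pi u\|$.

For $\psi\in\mathcal S$, put
$$\phi=J\psi,\qquad p=\phi(0),\qquad q=\varepsilon^2\phi'(0).$$
Then
$$\psi=\phi+\varepsilon^2X\phi+\varepsilon^2\Pi\phi,\qquad \varepsilon^2(\Pi\phi)(0)=-q,\qquad \psi(0)=Ep-q. \tag{3.5}$$
Define seminorms of $\psi$ by
$$\begin{aligned}
N_1^2&=\varepsilon^2\|\kappa\phi_1'\|^2+\varepsilon^4\|\kappa\nabla\phi_1'\|^2+\|\kappa q_1\|_\partial^2,\\
N_2^2&=\varepsilon^2\|\phi_2'\|^2+\varepsilon^4\|\nabla\phi_2'\|^2+\|q_2\|_\partial^2,\\
\mathcal N_\varepsilon(\psi)&=\varepsilon^2\|\phi\|_{(2)}+\varepsilon\|p\|_\partial+\varepsilon^2\|\nabla p\|_\partial+N_1+N_2.
\end{aligned}$$

The following estimate uses no boundary condition.

**Lemma 6.** *We have $\mathcal N_\varepsilon(\psi)\le C\|\psi\|_W$. Consequently $\mathcal N_\varepsilon$ extends continuously to $W$, and $\mathcal N_\varepsilon(\psi)\to0$ as $\varepsilon\to0$ for every $\psi\in W$.*

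*Proof.* Let $\psi\in\mathcal S$.

*The terms involving $p$.* By (3.4), $\varepsilon^2\|\phi'\|\le2\|G\psi\|\le2\|\psi\|$. Therefore both
$$\varepsilon^2\|p\|_\partial^2=-2\operatorname{Re}(\phi,\varepsilon^2\phi')\quad\text{and}\quad \varepsilon^4\|\nabla p\|_\partial^2=-2\operatorname{Re}(\varepsilon^2X\phi,\varepsilon^2\phi')$$
are at most $4\|\psi\|^2$.

*The term $N_2$.* Put $u=\phi_2'$. Differentiating (3.5) gives $\psi_2'=(1+\varepsilon^2\Lambda)u-\varepsilon^2u'$. Hence
$$\varepsilon^2\operatorname{Re}(u,\psi_2')=\varepsilon^2\|u\|^2+\varepsilon^4\|\nabla u\|^2+\varepsilon^4\|\sqrt r\,u'\|^2+\tfrac12\|q_2\|_\partial^2=:I^2.$$
On the other hand, $\psi_2'=(T\psi-L\psi)_2$. Moving $T$ onto $(0,u)$ gives
$$I^2\le C\varepsilon^2\big(\|u\|+\|\nabla u\|+\|\sqrt r\,u'\|\big)\|\psi\|_W\le CI\|\psi\|_W.$$
So $N_2\le\sqrt2\,I\le C\|\psi\|_W$.

*The term $N_1$.* Insert the three summands of $\psi$ from (3.5) into $2\operatorname{Re}(G\psi,A\psi')$, where $G\psi=\varepsilon^2\Pi\phi$. By (3.4) and integration by parts, they contribute
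$$\begin{aligned}
2\varepsilon^2\operatorname{Re}(\Pi\phi,A\phi')&=-\varepsilon^2(\phi',A\phi'),\\
2\varepsilon^4\operatorname{Re}(\Pi\phi,AX\phi')&=-\varepsilon^4(\nabla\phi',A\nabla\phi')+2\varepsilon^4\operatorname{Re}(\Pi\phi_1,\nabla a\cdot\nabla\phi_1'),\\
2\varepsilon^4\operatorname{Re}(\Pi\phi,A(\Pi\phi)')&=-(q,Aq)_\partial.
\end{aligned}$$
Adding these and using $A\psi'=L\psi-T\psi$, we find
$$N_1^2=N_2^2-2\operatorname{Re}(G\psi,L\psi-T\psi)+2\operatorname{Re}(G\psi_1,\varepsilon^2\nabla a\cdot\nabla\phi_1').$$
By (3.3) and (3.1), $N_1^2\le C\|\psi\|_W^2+C\|\psi\|N_1$. This proves the bound.

For $\psi\in\mathcal S$, the family $\phi$ is bounded in $\mathcal S$ and every term of $\mathcal N_\varepsilon$ carries a positive power of $\varepsilon$. So $\mathcal N_\varepsilon(\psi)\to0$. Density and the uniform bound extend this to $W$. ∎

**Proof of Proposition 5(i).** Fix $\varepsilon$. By Lemma 6, $\psi\mapsto p$ extends to a bounded map $W\to H^1$, and $\psi\mapsto\kappa q_1$ and $\psi\mapsto q_2$ extend to bounded maps $W\to L^2$. By (3.5),
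$$\omega_1\psi=\kappa Ep_1-\kappa q_1,\qquad \omega_2\psi=Ep_2-q_2. \tag{3.6}$$
This gives the extensions. Formula (3.2) holds on $\mathcal S$ and extends by continuity. ∎

We keep the notation $\kappa q_1$ for the extended map. Its values are $L^2$ limits of functions vanishing on $Z$, so they vanish almost everywhere on $Z$.

### 3.2 A Green formula on all of $W$

For $f\in H^{-1}(\mathbb R^k)$ put $\|f\|_\varepsilon^2=(f,E^{-1}f)_\partial$. As $\varepsilon\downarrow0$, this increases to $\|f\|_\partial^2\in[0,\infty]$.

**Lemma 7.** *Let $\psi\in W$ and $e=\omega_1\psi-E(\kappa p_1)$. Then $\|e\|_\varepsilon\to0$, and*
$$F(\psi)=\lim_{\varepsilon\to0}\big(\|\omega_2\psi\|_\varepsilon^2-\|\omega_1\psi\|_\varepsilon^2\big).$$

*Proof.* First let $\psi\in\mathcal S$. By (3.6),
$$e=\varepsilon^2\operatorname{div}(p_1\nabla\kappa)+\varepsilon^2\nabla\kappa\cdot\nabla p_1-\kappa q_1.$$
Since $\|\varepsilon\operatorname{div}u\|_\varepsilon\le\|u\|_\partial$, we obtain
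$$\|e\|_\varepsilon\le C\mathcal N_\varepsilon(\psi). \tag{3.7}$$

Next insert (3.5) into $2\operatorname{Re}(\phi,A\psi')$. The three contributions are
$$\begin{aligned}
2\operatorname{Re}(\phi,A\phi')&=-(p,Ap)_\partial,\\
2\varepsilon^2\operatorname{Re}(\phi,AX\phi')&=-\varepsilon^2(\nabla p,A\nabla p)_\partial+2\varepsilon^2\operatorname{Re}(\phi_1,\nabla a\cdot\nabla\phi_1'),\\
2\varepsilon^2\operatorname{Re}(\phi,A(\Pi\phi)')&=2\operatorname{Re}(p,Aq)_\partial+\varepsilon^2(\phi',A\phi').
\end{aligned}$$
The two interior terms on the right are bounded in absolute value by $C\|\psi\|N_1$ and $N_1^2+N_2^2$. The boundary terms sum to $b_2-b_1$, where
$$\begin{aligned}
b_1&=\|\kappa p_1\|_\partial^2+\varepsilon^2\|\kappa\nabla p_1\|_\partial^2-2\operatorname{Re}(\kappa p_1,\kappa q_1)_\partial,\\
b_2&=\|p_2\|_\partial^2+\varepsilon^2\|\nabla p_2\|_\partial^2-2\operatorname{Re}(p_2,q_2)_\partial.
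\end{aligned}$$
By (3.6), $\|\omega_2\psi\|_\varepsilon^2=b_2+\|q_2\|_\varepsilon^2$. Using $\nabla a=2\kappa\nabla\kappa$, we also have
$$\begin{aligned}
\|\omega_1\psi\|_\varepsilon^2-\|e\|_\varepsilon^2
&=2\operatorname{Re}(\kappa p_1,\omega_1\psi)_\partial-(\kappa p_1,E(\kappa p_1))_\partial\\
&=b_1+\varepsilon^2\operatorname{Re}(p_1,\nabla a\cdot\nabla p_1)_\partial-\varepsilon^2\|p_1\nabla\kappa\|_\partial^2\\
&=b_1-\varepsilon^2\int\big(\tfrac12\Delta a+|\nabla\kappa|^2\big)|p_1|^2\,dy.
\end{aligned}$$
Thus $\big|b_j-\|\omega_j\psi\|_\varepsilon^2\big|\le C\mathcal N_\varepsilon(\psi)^2$ for $j=1,2$. Together with (3.3) and Lemma 6, this gives
$$\Big|2\operatorname{Re}(J\psi,L\psi)-\|\omega_2\psi\|_\varepsilon^2+\|\omega_1\psi\|_\varepsilon^2\Big|\le C\|\psi\|_W\,\mathcal N_\varepsilon(\psi). \tag{3.8}$$

For fixed $\varepsilon$, both sides of (3.7) and (3.8) are continuous on $W$. So these inequalities hold for all $\psi\in W$. Now let $\varepsilon\to0$ and apply Lemma 6. ∎

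**Proof of Proposition 5(ii).** Let $f=\Gamma\psi\in H^{-1}$ be supported in $Z$. For $\zeta\in C_c^\infty$, the functions $(\kappa-\delta)_+\zeta$ have compact support disjoint from $Z$. They converge to $\kappa\zeta$ in $H^1$ as $\delta\downarrow0$. Hence $(f,\kappa\zeta)_\partial=0$, and by density this holds for all $\zeta\in H^1$.

Now $\omega_2\psi=\omega_1\psi+f$ and $E^{-1}\omega_1\psi=\kappa p_1+E^{-1}e$. Since $(f,\kappa p_1)_\partial=0$,
$$\|\omega_2\psi\|_\varepsilon^2-\|\omega_1\psi\|_\varepsilon^2=\|f\|_\varepsilon^2+2\operatorname{Re}(f,E^{-1}e)_\partial.$$
The last term has absolute value at most $2\|f\|_\varepsilon\|e\|_\varepsilon$. By Lemma 7, the left side tends to $F(\psi)$ and $\|e\|_\varepsilon\to0$. It follows that $\|f\|_\varepsilon$ stays bounded. So $f\in L^2$ and $F(\psi)=\|f\|_\partial^2$. ∎

**Proof of Proposition 5(iii).** Fix $\delta>0$. Consider the $\varphi\in\mathcal S$ with $\varphi_2(0)=\sqrt{a+\delta}\,\varphi_1(0)$. For these,
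$$\|(L+1)\varphi\|^2\ge F(\varphi)=\delta\|\varphi_1(0)\|_\partial^2\ge\int_Z|\varphi_2(0)|^2.$$
The Riesz theorem gives $\psi^\delta\in L^2$ with $\|\psi^\delta\|\le\|f\|_\partial$ and
$$(\psi^\delta,(L+1)\varphi)=(f,\varphi_2(0))_\partial$$
for all such $\varphi$. Interior test functions show that $L\psi^\delta=\psi^\delta$. So the family $\psi^\delta$ is bounded in $W$, and the left side equals $F(\psi^\delta,\varphi)$.

Put $\theta_\delta=1-\kappa/\sqrt{a+\delta}$, and choose $\varphi_2(0)=\zeta\in C_c^\infty$. By (3.2), and by (3.6) with $\varepsilon=1$,
$$(f-\Gamma\psi^\delta,\zeta)_\partial=(\omega_1\psi^\delta,\theta_\delta\zeta)_\partial=(Ep_1^\delta,\kappa\theta_\delta\zeta)_\partial-(\kappa q_1^\delta,\theta_\delta\zeta)_\partial.$$
We claim that both terms on the right tend to zero as $\delta\to0$.

For the second, $\kappa q_1^\delta$ is bounded in $L^2$ and vanishes on $Z$, while $\theta_\delta\zeta\to0$ in $L^2(\mathbb R^k\setminus Z)$.

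For the first, $Ep_1^\delta$ is bounded in $H^{-1}$. Also $\kappa\theta_\delta=\sqrt\delta\,\Theta(\kappa/\sqrt\delta)$, with $\Theta(s)=s-s^2/\sqrt{1+s^2}$. Both $\Theta$ and $\Theta'$ are bounded on $[0,\infty)$, and $\Theta'(s)\to0$ as $s\to\infty$. Since $\nabla\kappa=0$ almost everywhere on $Z$, dominated convergence gives $\kappa\theta_\delta\zeta\to0$ in $H^1$.

Any weak limit point $\psi$ of $\psi^\delta$ in $W$ therefore satisfies $\Gamma\psi=f$. ∎

## 4. Proof of Theorem 4

### 4.1 The two domains have the same closure

Let $\varphi\in\mathscr D_0$. The matrix $\sigma(dr)$ is invertible on $\partial Y\setminus Z$. So the conditions $\tilde\varphi|_{\partial Y}=\varphi|_{\partial Y}$ and $P\tilde\varphi=O(r^\infty)$ recursively determine the Taylor coefficients of $\tilde\varphi$ in a collar. They are all supported in $\operatorname{supp}(\varphi|_{\partial Y})$. Borel's lemma gives such a section $\tilde\varphi\in C_c^\infty(Y\setminus Z)$.

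Take $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Then
$$\varphi+\eta(r/\delta)(\tilde\varphi-\varphi)\in\mathscr D_\infty.$$
These sections converge to $\varphi$ in $H^1$ as $\delta\to0$, because $\tilde\varphi-\varphi=O(r)$. Hence the closures agree.

The adjoint domain $\mathscr D^*$ thus consists of the $\psi\in L^2$ with $L\psi\in L^2$ and $F(\psi,\varphi)=0$ for all $\varphi\in\mathscr D_0$. For real $\chi\in C_c^\infty(Y)$ we have
$$F(\chi\psi,\phi)=F(\psi,\chi\phi),\qquad F(\chi\psi)=2\operatorname{Re}(\chi^2\psi,L\psi)+(\psi,\sigma(d\chi^2)\psi). \tag{4.1}$$
In particular, $\chi\mathscr D^*\subset\mathscr D^*$. These facts extend to compactly supported Lipschitz $\chi$, by uniform approximation with bounded, almost everywhere convergent gradients.

### 4.2 The local flux identity

**Lemma 8.** *Suppose that $|w|\le1$ near $x\in\partial Y$. Then $x$ has a neighbourhood $O$ in $Y$ with the following properties.*

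1. *The map (2.1) extends, continuously from the graph norm to distributions, to all $\psi$ with compact support in $O$ and $\psi,L\psi\in L^2$.*
2. *If such a $\psi$ lies in $\mathscr D^*$, then $\Gamma\psi\in L^2(Z;S_-)$ and*
$$F(\psi)=\int_{Z_{\rm out}}|\Gamma\psi|^2-\int_{Z_{\rm in}}|\Gamma\psi|^2. \tag{4.2}$$
3. *Every $f\in L^2(Z;S_-)$ with compact support in $O$ equals $\Gamma\psi$ for such a $\psi\in\mathscr D^*$.*

*Proof.* Replacing $P$ by $-P$ exchanges $S_+$ with $S_-$ and $Z_{\rm out}$ with $Z_{\rm in}$. It replaces $(w,U,F,\Gamma)$ by $(-w,U^{-1},-F,-U^{-1}\Gamma)$. So we may assume $-1\le w<1$ near $x$.

Choose coordinates $(r,y)$, write $\mu=\varrho\,dr\,dy$, and regard $w$ as a function of $y$. Choose an orthonormal frame that, on the boundary, is adapted to $S_+\oplus S_-$ and makes $U$ the identity. Put
$$c=\sqrt{\varrho(1-w)},\qquad \tilde\psi=c\psi,\qquad \tilde L=\varrho c^{-1}Lc^{-1},\qquad a=\frac{1+w}{1-w}.$$
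Then $(\phi,L\psi)=\int\langle\tilde\phi,\tilde L\tilde\psi\rangle\,dr\,dy$, so the flux form is preserved.

The coefficient of $\partial_r$ in $\tilde L$ at $r=0$ is $A=\operatorname{diag}(a,-1)$. Therefore $T=\tilde L-A\partial_r$ is formally skew-adjoint, and its $\partial_r$ coefficient is divisible by $r$.

Let $0\le\eta\le1$ be a cutoff in the chart, equal to $1$ on a neighbourhood $O$ of $x$, and put $\eta_0=\eta|_{r=0}$. Replace $T$ by $\eta T\eta$ and $a$ by $\eta_0a+1-\eta_0$. This changes nothing in a possibly smaller $O$, and puts us in the setting of Section 3. For smooth $\psi$ supported in $O$,
$$\tilde\psi_2(0)-\kappa\tilde\psi_1(0)=\sqrt\varrho\;\Gamma\psi.$$

Proposition 5(i) now gives assertion 1. By (3.2), $\psi\in\mathscr D^*$ if and only if $\operatorname{supp}\Gamma\psi\subset Z$. Proposition 5(ii) gives assertion 2. By continuity, $\Gamma(\chi\psi)=\chi\Gamma\psi$ for smooth cutoffs $\chi$. So Proposition 5(iii), followed by a cutoff, gives assertion 3. ∎

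Suppose that $|w|\le1$ everywhere. The local extensions of $\Gamma$ agree on overlaps, by density of smooth sections. They define $\Gamma:\mathscr D^*\to L^2_{\rm loc}(Z;S_-)$.

If $\psi\in\mathscr D^*$ has compact support in the interior, then $F(\psi)=0$ by Friedrichs' lemma. If $\sum\chi_j^2=1$ near $\operatorname{supp}\psi$, then $F(\psi)=\sum F(\chi_j\psi)$ by (4.1). A partition of unity therefore shows:
$$\text{if }|w|\le1,\text{ then (4.2) holds for all compactly supported }\psi\in\mathscr D^*. \tag{4.3}$$

### 4.3 No flux at infinity

The next lemma is a form of the finite propagation principle of [C].

**Lemma 9.** *There are compactly supported Lipschitz functions $\chi_n^\pm:Y\to[0,1]$, equal to $1$ on any given compact set for large $n$, such that for all $\psi\in\mathscr D^*$,*
$$\limsup_n F(\chi_n^-\psi)\le F(\psi)\le\liminf_n F(\chi_n^+\psi).$$

*Proof.* Given a nonempty compact set $Q$ and $\tau>0$, we construct a compactly supported Lipschitz $\chi:Y\to[0,1]$ with $\chi|_Q=1$ and $\sigma(d\chi)\ge-1/\tau$ almost everywhere. Letting $Q$ exhaust $Y$ and $\tau\to\infty$ in (4.1) then gives the right inequality. The left one follows by applying this to $-P$, whose admissible curves are the reversed ones.

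Fix a complete Riemannian metric on $Y$. For $j\in\mathbb N$, define
$$\rho_j(x)=\inf\Big\{s+j\int_0^s\operatorname{dist}(\dot c,\mathcal V_c)\,dt\Big\}.$$
The infimum is over $s\ge0$ and Lipschitz curves $c:[0,s]\to Y$ from $Q$ to $x$. Appending a path traversed very quickly shows that $\rho_j$ is $j$-Lipschitz.

For a local unit section $u$ of $S$, define a vector field $v_u$ by $\xi(v_u)=\langle u,\sigma(\xi)u\rangle$. It takes values in $\mathcal V$. Appending its integral curves shows that $d\rho_j(v_u)\le1$ at every interior point where $\rho_j$ is differentiable. Hence $\sigma(d\rho_j)\le1$ almost everywhere.

By (NE′), there is a compact set $Q'$ whose interior in the topology of $Y$ contains $Q$ and all admissible curves from $Q$ of duration at most $\tau$. We claim that $\{\rho_j<\tau\}\subset Q'$ for some $j$.

Otherwise, for every $j$ there is a curve $c_j$ in $Q'$, of duration at most $\tau$, from $Q$ to the frontier of $Q'$, with $\int\operatorname{dist}(\dot c_j,\mathcal V_{c_j})\le\tau/j$. These curves satisfy
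$$\operatorname{dist}(c_j(s),c_j(t))\le C|t-s|+\tau/j.$$
Extend them constantly to $[0,\tau]$. Along a subsequence the durations converge, and the curves converge uniformly to a Lipschitz curve $c$ from $Q$ to the frontier of $Q'$. For smooth real $f$, and $s<t$ less than the limiting duration, passing to the limit gives
$$f(c(t))-f(c(s))\le\int_s^t\lambda(df_{c(t')})\,dt'.$$
So $c$ is admissible, which contradicts the choice of $Q'$.

Now take $\chi=(1-\rho_j/\tau)_+$. ∎

### 4.4 Conclusion

Von Neumann's decomposition is
$$\mathscr D^*=D(\overline P)\oplus\ker(P^*+i)\oplus\ker(P^*-i).$$
It is orthogonal for $F$. On the three summands, $F$ equals $0$, $2\|\cdot\|^2$ and $-2\|\cdot\|^2$. In particular, $n_{\rm out}=\infty$ if $F$ is positive definite on an infinite-dimensional subspace of $\mathscr D^*$. By the symmetry $P\mapsto-P$, it suffices to treat "out" in (a) and (b).

**(a)** Suppose first that $w<-1$ somewhere. Smooth sections supported near such a point lie in $\mathscr D^*$, and $F$ is positive definite on their boundary values. So $n_{\rm out}=\infty$.

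Otherwise $w\ge-1$ everywhere, and Lemma 8 applies at every point of $Z_{\rm out}$. Choose $O$ disjoint from $Z_{\rm in}$ such that $O\cap Z_{\rm out}$ has positive measure. Assertions 2 and 3 give an infinite-dimensional subspace on which $F$ is positive definite.

**(b)** By (4.3), $F\le0$ on compactly supported elements of $\mathscr D^*$. By Lemma 9, $F\le0$ on all of $\mathscr D^*$. Hence $n_{\rm out}=0$.

**(c)** Since $Z$ is compact, $\Gamma(\chi_n^\pm\psi)=\Gamma\psi$ for large $n$. So (4.3) and Lemma 9 give (4.2) on all of $\mathscr D^*$. This is (1.2).

Surjectivity of $\Gamma$ follows from Lemma 8 and a partition of unity. By polarization and surjectivity, $\ker\Gamma$ is the radical of $F$, which is $D(\overline P)$.

Self-adjoint extensions correspond to subspaces of $\mathscr D^*/D(\overline P)$ that equal their own $F$-orthogonal complement. For the form (4.2), these are exactly the graphs of unitary maps $L^2(Z_{\rm out};S_-)\to L^2(Z_{\rm in};S_-)$. ∎

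## 5. Proof of Theorem 3

Apply Theorem 4 to $\mathcal P$ on $Y=M$, and put $L=i\mathcal P$. Identify the spaces $L^2(N_t)$ unitarily with one Hilbert space $\mathcal H$, using bundle isomorphisms that depend smoothly on $t$. Then $L=\partial_t+iH(t)$, with $H(t)$ formally self-adjoint. In this section, norms and scalar products are those of $\mathcal H$.

**Necessity.** If $Z_M$ has positive measure, Theorem 4 gives a nonzero $\Phi\in\mathscr D^*\subset L^2(M)$ with $L\Phi=\pm\Phi$. Then $\Psi=e^{\mp t}\Phi$ is a nonzero weak solution. Its norm is not almost everywhere constant, because $e^{\pm t}\Psi\in L^2(M)$.

From now on, assume that $Z_M$ has measure zero. Then $F=0$ on $\mathscr D^*$.

**Conservation.** Let $\Psi$ be a weak solution and let $\chi\in C_c^\infty(\mathbb R)$ be real. Then $\chi(t)\Psi\in\mathscr D^*$ and $L(\chi\Psi)=\dot\chi\Psi$. Hence
$$0=F(\chi\Psi)=\int\frac{d(\chi^2)}{dt}\,\|\Psi(t)\|^2\,dt.$$
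So $\|\Psi(t)\|$ equals a constant $c_\Psi$ almost everywhere.

For $\varphi\in\mathscr D_0$, testing with $\chi(t)\varphi$ gives $\frac d{dt}(\Psi,\varphi)=(\Psi,L\varphi)$. Thus $\Psi$ has a weakly continuous representative. It satisfies $\|\Psi(s)\|\le c_\Psi$ for every $s$, and
$$\int_s^\infty(\Psi,L\varphi)\,dt=-(\Psi(s),\varphi(s)). \tag{5.1}$$

**Uniqueness.** If $\Psi(s)=0$, then $1_{\{t>s\}}\Psi$ is a weak solution by (5.1). Its norm is almost everywhere constant, so $c_\Psi=0$.

**Existence.** For $\varphi\in\mathscr D_0$, the boundary condition gives $\frac d{dt}\|\varphi\|^2=2\operatorname{Re}(\varphi,L\varphi)$. Hence $\|\varphi(s)\|\le\int_s^\infty\|L\varphi\|\,dt$. The Hahn–Banach theorem in $L^1((s,\infty);\mathcal H)$ gives $\Psi$ on $(s,\infty)$ with $\|\Psi(t)\|\le\|\psi_0\|$ almost everywhere and
$$\int_s^\infty(\Psi,L\varphi)\,dt=-(\psi_0,\varphi(s))\qquad(\varphi\in\mathscr D_0).$$
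The same argument on $(-\infty,s)$ gives the corresponding identity with the opposite sign. The two pieces form a weak solution with $c_\Psi\le\|\psi_0\|$, and $\Psi(s)=\psi_0$ by (5.1).

By uniqueness, every weak solution therefore satisfies $c_\Psi\le\|\Psi(s)\|$ for every $s$. So $\|\Psi(s)\|=c_\Psi$ for all $s$, and weak continuity improves to norm continuity. The propagators are invertible isometries, hence unitary. ∎

## 6. Examples

**A mirror touching a Kerr horizon.** Use the horizon-penetrating coordinates of [FR, Example 1.1]. Write $R$ for the radial coordinate and $R_\pm$ for the horizon radii, and take $K=\partial_\tau$. Let $N=\{R\ge f(\theta)\}$, where $f$ is smooth and axisymmetric on $S^2$, and either $f\ge R_+$ or $0<f\le R_-$. On the boundary,
$$g^{-1}(dR-df,dR-df)=-\frac{(f-R_+)(f-R_-)+(\partial_\theta f)^2}{\Sigma},\qquad g^{-1}(d\tau,dR-df)<0,$$
where $\Sigma>0$ is the usual Kerr function. So the boundary is nowhere spacelike, and $Z=Z_{\rm out}$ is the set where the mirror touches the horizon. This can be any closed axisymmetric subset of $S^2$.

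If the contact set has zero area, $H$ is essentially self-adjoint. If it has positive area, then $(n_{\rm out},n_{\rm in})=(\infty,0)$, and $H$ has no self-adjoint extension at all. This happens even for nowhere dense contact sets, where (1.1) is imposed on an open dense part of the boundary.

**A rotating ellipse.** In three-dimensional Minkowski space, take the exterior of an ellipse with semi-axes $a_1>a_2$, rotating about its centre with angular velocity $\Omega$. Let $K$ be the co-rotating Killing field. At the boundary point $(a_1\cos s,a_2\sin s)$,
$$|w|=\frac{|\Omega|(a_1^2-a_2^2)\,|\sin s\cos s|}{\sqrt{a_1^2\sin^2s+a_2^2\cos^2s}},\qquad\text{so}\qquad \max|w|=|\Omega|(a_1-a_2).$$
The theorem of [FR] requires $|\Omega|a_1<1$. The theory of timelike boundaries requires $|\Omega|(a_1-a_2)<1$. Theorem 1 shows that $H$ is essentially self-adjoint exactly when $|\Omega|(a_1-a_2)\le1$. This includes the critical case, in which the normal velocity of the wall equals the speed of light at four points.
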